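\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newenvironment{Proof}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.} }{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
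\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf The Optimal Range of Defect Strengths for Undulated Bilayers in the Planar Functionalized Cahn-Hilliard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Near a defect, the width of an amphiphilic bilayer oscillates over many wavelengths. Promislow and Wu modelled the defect by an inhomogeneity of strength $\delta$ in the functionalized Cahn-Hilliard energy, and constructed undulated bilayers for $|\delta|\lesssim\veps^q$, $q>3/4$, where $\veps$ is the bilayer width. For localized defects we prove existence and local uniqueness in the range $|\delta|\le c\,\veps^{-1/2}$, without their genericity hypotheses. For a generic defect we show that the exponent $-1/2$ is optimal for even solutions near the flat bilayer, and that the sign condition on the pearling parameter cannot be reversed. At the upper end of the range the undulation does not vanish with $\veps$, and its limiting amplitude and phase minimize an explicit function of two variables.
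\end{abstract}

\section{Strong defects in amphiphilic bilayers}

Amphiphilic molecules in a solvent assemble into thin sheets and filaments. The functionalized Cahn-Hilliard (FCH) free energy \cite{PWe}, which descends from microemulsion models such as \cite{GS}, describes these structures through the amphiphile density $u$. In the strong scaling it is
\begin{equation}\label{e:energy}
\mathcal F(u)=\int\frac12\big(\veps^2\Delta_xu-W'(u)\big)^2-\veps\Big(\frac{\eta_1}{2}\veps^2|\nabla_xu|^2+\eta_2W(u)\Big)\,\rmd x .
\end{equation}
The smooth double well $W$ has non-degenerate minima at $0$ and $u_+>0$, with $W(0)=0>W(u_+)$.

In the experiments of \cite{JB}, the thickness of such structures undulates behind defects. Promislow and Wu \cite{PW21} reproduced this effect in the plane by varying $\eta_2$ locally by an amount $\delta$. Their theorem, which to our knowledge is the best available, requires $|\delta|<\delta_0\veps^q$ with $q>3/4$. It yields undulations of amplitude $|\delta|\sqrt\veps=o(\veps^{5/4})$. We continue these solutions to amplitudes independent of $\veps$. This is possible because the dominant term of \eqref{e:energy} vanishes on a whole family of periodic profiles, along which an undulation can relax slowly.

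\paragraph{Flat and periodic bilayers.}
Let $u_0(r)$ be the even positive solution of $u_0''=W'(u_0)$ that is homoclinic to $0$. On even functions, $\cL_0:=\partial_r^2-W''(u_0)$ has a simple eigenvalue $\lambda_0>0$ with normalized eigenfunction $\psi_0>0$. The rest of its spectrum is negative and bounded away from zero. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\rmd r)$.

We use the inner coordinates $(t,r)=(\sqrt{\lambda_0}\,x_1,x_2)/\veps$ and write $\Delta=\lambda_0\partial_t^2+\partial_r^2$. With a multiplier $\gamma$ for the mass, the stationary FCH equation is
\begin{equation}\label{e:FCH}
\Delta u-W'(u)=w,\qquad \big(\Delta-W''(u)+\veps\eta_1\big)w+\veps(\eta_1-\eta_2)W'(u)=\veps\gamma .
\end{equation}
The limit of $u$ as $|r|\to\infty$ may depend on $t$. We therefore adjoin the constants to the Sobolev spaces, $\bH^j:=\R\oplus H^j_{\rm even}(\R)$, and take as the state at time $t$
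\[
V=(u-u_0,u_t,w,w_t)\in X:=(\bH^4\times\bH^3)^2 .
\]

For constant $\eta_2$, equation \eqref{e:FCH} depends only on $\nu=(\nu_0,\nu_1,\nu_2):=\veps(\gamma,\eta_1,\eta_2)$. Since $\cL_0:\bH^{j+2}\to\bH^j$ is invertible, for small $\nu$ there is a unique small equilibrium $V_h(\nu)=(u_h-u_0,0,w_h,0)=\cO(|\nu|)$. It is the flat bilayer of \cite{DHPW}, and
\[
w_h=\veps w_0+\cO(|\nu|^2),\qquad w_0:=\cL_0^{-1}\big(\gamma+(\eta_2-\eta_1)W'(u_0)\big).
\]
The pearling parameter of \cite{PW15,PW21} is
\begin{equation}\label{e:alpha}
\alpha_0:=\frac1{4\lambda_0^2}\Big\langle\big(W'''(u_0)w_0+(\eta_2-\eta_1)W''(u_0)\big)\psi_0,\psi_0\Big\rangle .
\end{equation}
Thus $\ell(\nu):=\veps\alpha_0$ is a linear function of $\nu$. For $\nu=0$ there are also periodic solutions, of the type discovered by Dancer \cite{Da}.

\begin{Lemma}\label{l:Dancer}
For small $\zeta\in\C$ there are smooth maps
\[
U(\zeta)=u_0+(\Re\zeta)\psi_0+\cO(|\zeta|^2)\in H^7_{\rm even}(\R),\qquad k(\zeta)=1+k_2|\zeta|^2+\cO(|\zeta|^4)\in\R,
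\]
with $k$ radial, such that $u=U(\zeta\rme^{\rmi k(\zeta)t})$ solves $\Delta u=W'(u)$.
\end{Lemma}
\begin{Proof}
Consider $\lambda_0k^2u_{\theta\theta}+u_{rr}=W'(u)$ for $u\in H^8(S^1\times\R)$ even in $r$. The linearization at $(u,k)=(u_0,1)$ acts on the $n$th Fourier mode as $\cL_0-n^2\lambda_0$. It is Fredholm of index zero with kernel $\{\Re(\zeta\rme^{\rmi\theta})\psi_0\}$. By $O(2)$ symmetry, the Lyapunov-Schmidt reduced equation is $\zeta f(|\zeta|^2,k)=0$, with $f$ real and smooth and $f(0,k)=\lambda_0(1-k^2)$. Solve $f=0$ for $k$, and let $U(\zeta)$ be the trace of the solution at $\theta=0$. By equivariance its trace at $\theta$ is $U(\zeta\rme^{\rmi\theta})$.
\end{Proof}

We put $U_1(\zeta):=DU(\zeta)[\rmi k\zeta]$ and $\bU(\zeta):=(U-u_0,U_1,0,0)\in X$.

\paragraph{Undulations induced by a strong inhomogeneity.}
As in \cite{PW21}, let
\[
\eta_2(t)=\eta_{2,0}+\delta\xi(t),\qquad \xi'\in C_c^\infty(\R),
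\]
and define
\[
\hat\xi:=-\rmi\int_\R\xi'(t)\rme^{-\rmi t}\,\rmd t,\qquad \beta_0:=\langle\psi_0,W'(u_0)\rangle .
\]
In the notation of \cite{PW21}, $\hat\xi=\Xi_{\rme,1}-\rmi\,\Xi_{\mathrm o,1}$. A superscript $\pm$ marks a quantity evaluated at $\eta_2^\pm:=\eta_2(\pm\infty)$. The two natural rates, their sum, and the effective strength of the defect are
\[
B_\pm:=\sqrt{\veps|\alpha_0^\pm|},\qquad b:=B_++B_-,\qquad \kappa:=\frac{\veps\delta}{b}.
\]
We keep away from the pearling threshold by fixing $M$ and assuming
\begin{equation}\label{e:cone}
\alpha_0^\pm\ne0,\qquad |\gamma|+|\eta_1|+|\eta_2^\pm|\le M|\alpha_0^\pm| .
\end{equation}
Unless stated otherwise, constants depend only on $W$, $\xi$ and $M$.

The main example is the \emph{localized case}: $\xi$ has compact support, and $\gamma,\eta_1,\eta_{2,0}$ are fixed with $\alpha_0<0$. Then \eqref{e:cone} holds for all $\delta$ with a single $M$, and
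\[
B_\pm=B:=\sqrt{-\alpha_0\veps},\qquad \kappa=\frac{\delta\sqrt\veps}{2\sqrt{-\alpha_0}} .
\]

\begin{Definition}
An undulated bilayer is a smooth solution of \eqref{e:FCH} on $\R^2$, even in $r$, such that $u(t,r)\to u_h^\pm(r)$ as $t\to\pm\infty$ for each $r$. We write $d(u):=\|u-u_0\|_{C^2(\R^2)}$.
\end{Definition}

\begin{Theorem}\label{t:main}
There exist $\rho,b_0,\kappa_0>0$ with the following property. Assume \eqref{e:cone}, $\alpha_0^\pm<0$, $b\le b_0$ and $|\kappa|\le\kappa_0$. Then there is exactly one undulated bilayer with $d(u)\le\rho$. It satisfies $d(u)\le C(|\kappa|+b^2)$, and for $\pm t\ge0$,
\begin{align}
V(t)&=V_h^\pm+\bU(\zeta_\pm(t))+\cO\big(b|\kappa|\rme^{-B_\pm|t|/2}\big)\quad\text{in }X,\label{e:V}\\
\zeta_\pm(t)&=\zeta_\pm(0)\exp\Big(-B_\pm|t|+\rmi\int_0^tk(\zeta_\pm(s))\,\rmd s+\cO\big(|\kappa|+B_\pm^2|t|\big)\Big),\label{e:tail}\\
\zeta_\pm(0)&=\zeta_*+\cO(\kappa^2+b|\kappa|),\qquad \zeta_*:=\frac{\beta_0\hat\xi}{2\lambda_0^2}\,\kappa .\label{e:amp}
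\end{align}
In particular, with the error measured in $\bH^4$,
\begin{equation}\label{e:linear}
u=u_h^\pm+\rme^{-B_\pm|t|}\Re(\zeta_*\rme^{\rmi t})\psi_0+\cO\Big(|\kappa|\big(b+\kappa^2/B_\pm\big)\rme^{-B_\pm|t|/2}\Big).
\end{equation}
\end{Theorem}

For every $\xi$, these hypotheses contain the parameter range of \cite[Theorem 2]{PW21}. In the localized case they allow $|\delta|\le c\,\veps^{-1/2}$, and \eqref{e:linear} becomes
\begin{equation}\label{e:loc}
u=u_h+\frac{\beta_0\,\delta\sqrt\veps}{4\lambda_0^2\sqrt{-\alpha_0}}\,\rme^{-B|t|}\Re(\hat\xi\rme^{\rmi t})\psi_0+\cO\big(|\delta|\veps(1+\delta^2)\rme^{-B|t|/2}\big).
\end{equation}
The leading term is the damped oscillation found in \cite{PW21}. The error has $L^2(\rmd t;\bH^4)$ norm $\cO(|\delta|\veps^{3/4}+|\delta|^3\veps^{3/4})$, whereas the Sobolev error stated there is $\cO(|\delta|\veps^{3/4}+\delta^2\veps^{-1/2})$. So \eqref{e:loc} is accurate for $|\delta|\ll\veps^{-1/4}$. If $k_2\hat\xi\neq0$ it fails at $|\delta|\sim\veps^{-1/4}$, because over one decay length the integral in \eqref{e:tail} accumulates an extra phase of order $|\zeta_*|^2/B\sim\delta^2\sqrt\veps$.

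Our second result shows that the restrictions on $\kappa$ and on the sign of $\alpha_0^\pm$ are necessary.

\begin{Theorem}\label{t:opt}
Let $\hat\xi\ne0$. There exist $\rho,b_0,C>0$ such that, under \eqref{e:cone} and $b\le b_0$, the following hold for every $\delta\in\R$ and every undulated bilayer with $d(u)\le\rho$.
\begin{enumerate}
\item If $\alpha_0^\pm<0$, then $|\kappa|\le C(d(u)+b^2)$.
\item If $\alpha_0^+>0$ or $\alpha_0^->0$, and if $V-V_h^\pm\in L^2(\R_\pm;X)$ for both signs, then $\delta=0$.
\end{enumerate}
\end{Theorem}

Thus, in the localized case with $\hat\xi\neq0$, no undulated bilayer lies near $u_0$ once $|\delta|\ge C\veps^{-1/2}$. Undulated bilayers that converge to $u_0$ in $C^2$ as $\veps\to0$ exist if and only if $\delta\sqrt\veps\to0$.

To describe the critical scale $\delta\sim\veps^{-1/2}$, write $\zeta=a\rme^{\rmi\theta}$ and let $\Av$ denote the mean over $\theta$. Define
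\begin{align*}
I(a)&:=\lambda_0k\Av\|\partial_\theta U\|^2,\\
\cP(a)&:=-\Av\int_\R\frac{\eta_1}2\big(\lambda_0U_1^2+U_r^2-(u_0')^2\big)+\eta_{2,0}\big(W(U)-W(u_0)\big)+\gamma(U-u_0)\,\rmd r,\\
\cE(\zeta)&:=\int_0^{|\zeta|}I'(a)\sqrt{2\lambda_0k(a)\cP(a)/I(a)}\;\rmd a,\\
\cV(\zeta)&:=\iint_{\R^2}\xi(t)\Big(W\big(U(\zeta\rme^{\rmi kt})\big)-W(u_0)\Big)\rmd r\,\rmd t .
\end{align*}
One may view $\cE$ as the scaled energy of one decaying tail, and $\cV$ as the coupling to the defect. Lemma \ref{l:shape} shows that $\cE$ is smooth and strictly convex near $0$.

\begin{Theorem}\label{t:crit}
In the localized case there exist $a_*,\mu_0,\veps_0>0$ such that, for $|\mu|\le\mu_0$, the function $2\cE-\mu\cV$ has a unique minimizer $\zeta^\mu$ in $\{|\zeta|\le a_*\}$. For $\delta=\mu\veps^{-1/2}$ and $0<\veps\le\veps_0$, the solution of Theorem \ref{t:main} satisfies
\[
\zeta_\pm(0)=\zeta^\mu+\cO(|\mu|\sqrt\veps).
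\]
Here the constants may depend on $\gamma,\eta_1,\eta_{2,0}$.
\end{Theorem}

In \cite{PW21} the condition $\beta_0\ne0$ is a hypothesis, verified for wells with $W'''<0$ on the range of $u_0$. A familiar scaling identity shows that it always holds.

\begin{Lemma}\label{l:beta}
For every double well $W$ as above, $\beta_0<0$.
\end{Lemma}
\begin{Proof}
We have $\cL_0(ru_0')=2u_0''=2W'(u_0)$, so $\beta_0=\frac{\lambda_0}2\langle\psi_0,ru_0'\rangle$. Here $\psi_0>0$, and $ru_0'<0$ for $r\ne0$.
\end{Proof}

\begin{Remark}
Transitional defects may be stronger still. Suppose that $\alpha_0^-<0$, $\xi(-\infty)=0$ and $\delta\,\xi(+\infty)\,\partial_{\eta_2}\alpha_0<0$. Then $B_+^2\sim\veps(1+|\delta|)$, and Theorem \ref{t:main} applies for $|\delta|\le c/\veps$.
\end{Remark}

\begin{Remark}
Uniqueness and non-existence concern even solutions in a fixed neighborhood of $u_0$. We make no claim about meandering solutions, solutions far from $u_0$, or the threshold $\alpha_0^\pm=0$.
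\end{Remark}

\section{Center manifold reduction in the presence of a defect}

We use spatial dynamics \cite{Ki,Mi}, which was applied to the homogeneous FCH equation in \cite{PW15}. For the normal form truncated at cubic order, the weakly stable manifold and its nonlinear phase drift were computed in \cite[Section 2]{PW21}. Here we control that manifold for the full equation, on a neighborhood that does not shrink with $\veps$.

Put $\sigma:=\veps\delta=b\kappa$, $\nu:=\veps(\gamma,\eta_1,\eta_{2,0})$ and $\nu^\pm:=\veps(\gamma,\eta_1,\eta_2^\pm)$. By \eqref{e:cone}, $|\nu^\pm|\le MB_\pm^2$ and $|\nu|\le C(b^2+|\sigma|)$. Equation \eqref{e:FCH} reads
\begin{equation}\label{e:sd}
\dot V=\bL V+\lambda_0^{-1}(0,N_2,0,N_4),\qquad \bL V:=\Big(V_2,\frac{V_3-\cL_0V_1}{\lambda_0},V_4,-\frac{\cL_0V_3}{\lambda_0}\Big),
\end{equation}
where $\bL$ maps $X$ to $Z:=(\bH^3\times\bH^2)^2$ and
\begin{align*}
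N_2&=W'(u)-W'(u_0)-W''(u_0)(u-u_0),\\
N_4&=\big(W''(u)-W''(u_0)-\nu_1\big)w+\nu_0+\big(\nu_2-\nu_1+\sigma\xi(t)\big)W'(u).
\end{align*}
The nonlinearity is smooth from $X$ to $X$. We first check that this formulation loses no solutions.

\begin{Lemma}\label{l:apriori}
Let $u$ be a smooth solution, even in $r$, for which $m:=d(u)+|\nu|+|\sigma|$ is small. Then $V\in C^1(\R;X)$, $\sup_t\|V(t)\|_X\le Cm$, and $u$ converges exponentially as $|r|\to\infty$.
\end{Lemma}
\begin{Proof}
The first equation of \eqref{e:FCH} gives $|w|\le Cm$. By interior elliptic estimates, each derivative of $(u-u_0,w)$ is uniformly $\cO(m)$. For functions independent of $r$, \eqref{e:FCH} is an ODE with hyperbolic linear part at $0$. It has a bounded solution $(u_\infty,w_\infty)(t)$ that is $\cO(m)$ together with its derivatives. The bounded function $R=(u-u_0-u_\infty,\,w-w_\infty)$ satisfies
\[
\big((\Delta-W''(0))R_1-R_2,\ (\Delta-W''(0))R_2\big)=f,\qquad |f|\le Cm\big(|R|+\rme^{-c|r|}\big).
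\]
The Green's function $G$ of the left side has $\iint|G|\rme^{c'|r|}<\infty$ for some $c'\in(0,c)$. Iterating $|R|\le Cm\,|G|*(|R|+\rme^{-c|r|})$ gives $|R|\le Cm\rme^{-c'|r|}$. By interpolation, each derivative of $R$ is $\cO(m\rme^{-c'|r|/2})$.
\end{Proof}

Let $\Pi f:=\langle f,\psi_0\rangle\psi_0$ act on each component of $V$. It commutes with $\bL$. On its range we use the coordinates $y=(y_1,y_2)\in\C^2$ given by
\[
y_2=-\frac{\langle V_4+\rmi V_3,\psi_0\rangle}{2\lambda_0},\qquad y_1=\langle V_1-\rmi V_2,\psi_0\rangle+\rmi\Re y_2 .
\]
In these coordinates $\bL$ is $(y_1,y_2)\mapsto(\rmi y_1+y_2,\rmi y_2)$. Every solution of \eqref{e:sd} satisfies
\begin{equation}\label{e:y2}
\dot y_2=\rmi y_2-\frac{\langle N_4,\psi_0\rangle}{2\lambda_0^2}.
\end{equation}

Let $BC^c$ be the space of continuous $f:\R\to X$ with $\sup_t\rme^{-c|t|}\|f(t)\|_X<\infty$. The kernel of $\Pi$ in $\bH^j$ is $\R(1-\Pi1)\oplus(H^j_{\rm even}\cap\psi_0^\perp)$. In this splitting $\bL$ is block triangular, and its off-diagonal blocks are bounded on $X$. Its four diagonal blocks have the form $(f_1,f_2)\mapsto(f_2,\Lambda^2f_1)$, where $\Lambda^2$ is either $W''(0)/\lambda_0$ or the positive self-adjoint operator $-\cL_0/\lambda_0$ on $\psi_0^\perp$. The variables $\Lambda f_1\pm f_2$ diagonalize each block to $\pm\Lambda$. Solving the blocks in turn, we find $c_*>0$ with the following property.
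\begin{itemize}
\item[(H)] For $0\le c<c_*$ and $f\in BC^c$ with $\Pi f=0$, the equation $\dot V=\bL V+f$ has a unique solution in $BC^c$ with $\Pi V=0$. The solution operator is bounded, locally uniformly in $c$.
\end{itemize}

We use the global center manifold theorem \cite[Theorems 1 and 2]{VI} in the following form. Suppose that $\bL:X\to Z$ commutes with a finite-rank projection $\Pi$, has purely imaginary spectrum on its range, and satisfies (H). Fix $n\ge1$ and $c_1\in(0,c_*)$, and let $\mathcal N\in C^n_b(X,X)$ have a sufficiently small Lipschitz constant. Then the solutions of $\dot V=\bL V+\mathcal N(V)$ in $BC^{c_1}$ are exactly those on an invariant graph over the range of $\Pi$. The graph map is $C^n_b$, with Lipschitz constant at most one.

To accommodate the defect we compactify time, as in \cite{WXJ}.

\begin{Lemma}\label{l:cm}
There exist $c_0\in(0,c_1)$ and $C^6$ maps $\Psi(y,\tau,\nu,\sigma)\in X$ and $F(y,\tau,\nu,\sigma)\in\C^2$, with bounded derivatives and $\Psi(0,\tau,0,0)=0$, such that the following hold for small $(\nu,\sigma)$.
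\begin{enumerate}
\item The uniformly small solutions of \eqref{e:sd} are exactly the functions $V=\Psi(y,\tanh c_0t,\nu,\sigma)$, where $y$ is a uniformly small solution of
\begin{equation}\label{e:red}
\dot y=F(y,\tanh c_0t,\nu,\sigma).
\end{equation}
Any solution of \eqref{e:red} gives a solution of \eqref{e:sd} as long as it is small.
\item For $\sigma=0$ the maps do not depend on $\tau$, and we call them $\Psi^0(y,\nu)$ and $F^0(y,\nu)$. For $\tau=\pm1$ they equal $\Psi^0(y,\nu^\pm)$ and $F^0(y,\nu^\pm)$.
\item The difference $\Psi^0(y,\nu)-V_h(\nu)$ lies in $(H^4\times H^3)^2$.
\item The derivatives of orders $1$ to $4$ of a solution $y(t)$ of \eqref{e:red} with respect to $(y(0),\nu,\sigma)$ are $\cO(\rme^{c_0|t|/10})$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Adjoin the equation $\dot\tau=c_0\chi_0(\tau)$, where $\chi_0\in C_c^\infty$ equals $1-\tau^2$ on $[-1,1]$. Since $\xi'$ has compact support, $\xi(t)=\tilde\xi(\tanh c_0t)$ for a smooth $\tilde\xi$ that is locally constant on $|\tau|\ge1$.

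Let $\chi$ denote a smooth radial cut-off of the identity map, equal to the identity on the unit ball. In the nonlinearity, replace the constant part of $V$ and its decaying part, separately, by $\varrho\chi(\cdot/\varrho)$. Write $(\nu,\sigma)=\varrho^2\chi(\tilde\nu,\tilde\sigma)$, and adjoin $\tilde\nu,\tilde\sigma$ as stationary variables. The modified nonlinearity of the $V$ equation has Lipschitz constant at most $C\varrho+C(c_0)\varrho^2$ in all variables. Choose first $c_0$ and then $\varrho$ small. The quoted theorem, with $\tau,\tilde\nu,\tilde\sigma$ as extra center directions, gives statement 1. Statement 2 follows because the graph is characterized by the solutions in $BC^{c_1}$.

The constant part of $V$ obeys a closed ODE with hyperbolic linear part and a nonlinearity of small Lipschitz constant. For $\sigma=0$ its only solution in $BC^{c_1}$ is the equilibrium, which gives statement 3. Finally, $D_yF$ is $\cO(\varrho)$-close to a matrix with imaginary spectrum. For $\varrho$ small compared with $c_0$, Gronwall's inequality gives statement 4.
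\end{Proof}

\paragraph{Coordinates adapted to the periodic bilayers.}
In the rest of this section $\sigma=0$. On the center manifold, $v:=u-u_h$ and $\omega:=w-w_h$ decay in $r$ and satisfy
\begin{equation}\label{e:dev}
\Delta v-g'(v)=\omega,\qquad \Delta\omega+\nu_1\Delta v-g''(v)\omega=q'(v),
\end{equation}
where
\[
g(v):=W(u_h+v)-W(u_h)-W'(u_h)v,\qquad q(v):=w_h\big(g'(v)-g''(0)v\big)+\nu_2g(v).
\]
Pairing these equations with $\omega_t$ and $v_t$ shows that
\[
\cH:=\int_\R\lambda_0v_t\omega_t-v_r\omega_r-\omega g'(v)-\frac{\omega^2}2+\frac{\nu_1}2\big(\lambda_0v_t^2-v_r^2\big)-q(v)\,\rmd r
\]
is conserved. Introduce a one-form and a functional,
\[
\Theta:=\lambda_0\big(\langle\omega_t+\nu_1v_t,\rmd v\rangle-\langle\omega,\rmd v_t\rangle\big),\qquad Q:=-\int_\R\frac{\nu_1}2\big(\lambda_0v_t^2+v_r^2\big)+q(v)\,\rmd r .
\]
The first equation of \eqref{e:dev} gives
\begin{equation}\label{e:HL}
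\cH=\Theta(\dot V)+\tfrac12\|\omega\|^2+Q .
\end{equation}
On two solutions of the linearization of \eqref{e:dev}, the two-form $\rmd\Theta$ is their Wronskian, which is constant in $t$ by Green's identity.

Identify $\C$ with $\R^2$, with scalar product $p\cdot z=\Re(\bar pz)$ and gradient $\nabla$. We define new coordinates $(\zeta,p)$ on the center manifold by
\begin{equation}\label{e:chart}
y_1(\bU(\zeta))=y_1(V-V_h),\qquad -2\lambda_0\,p\cdot z=\langle\omega_t,DU(\zeta)z\rangle-\langle\omega,DU_1(\zeta)z\rangle\quad(z\in\C).
\end{equation}
The map $y\mapsto(\zeta,p)$ sends the equilibrium to $0$, and its derivative there is the identity. It is therefore a chart on a fixed neighborhood, of class $C^6$ jointly with $\nu$. For $\nu=0$ the periodic solutions lie on the center manifold, and $\bU(\zeta)$ has coordinates $(\zeta,0)$. Hence
\begin{equation}\label{e:state}
V=V_h+\bU(\zeta)+\cO(|p|+|\nu||\zeta|).
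\end{equation}

\begin{Lemma}\label{l:nf}
Put $J:=\Im(\bar\zeta p)$, $H:=-\cH/(2\lambda_0^2)$ and $m:=|\zeta|+|p|$. Then
\begin{equation}\label{e:nf}
\begin{aligned}
\dot\zeta&=\rmi k\zeta+p+\cO\big((|p|+|\nu|)m\big),\\
\dot p&=\rmi kp-J\nabla k-\ell(\nu)(\zeta+\bar\zeta)+\cO\big(|p|^2+|\nu||p|+|\nu||\zeta|^2+|\nu|^2|\zeta|\big),\\
H&=kJ+\cO\big(|p|^2+|\nu|m^2\big).
\end{aligned}
\end{equation}
\end{Lemma}
\begin{Proof}
First let $\nu=0$, and write $Y=\rmi k\zeta$. On $\{p=0\}$ we have $\dot\zeta=Y$, and the linear part of $\dot\zeta$ is $\rmi\zeta+p$. This gives the first line. Differentiating $U_1=DU[Y]$ and $\lambda_0DU_1[Y]+U_{rr}=W'(U)$ yields
\begin{align*}
DU_1z&=D^2U[Y,z]+DU[DYz],\\
\lambda_0\big(D^2U_1[Y,z]+DU_1[DYz]\big)&=-\big(\partial_r^2-W''(U)\big)DUz .
\end{align*}
Also $(\omega,\omega_t)=\cO(|p|)$ and $\lambda_0\omega_{tt}=-(\partial_r^2-W''(U))\omega+\cO(|p|^2)$. Inserting these relations in the time derivative of \eqref{e:chart}, we obtain
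\[
\dot p\cdot z=-p\cdot DYz+\cO(|p|^2|z|)=(\rmi kp-J\nabla k)\cdot z+\cO(|p|^2|z|).
\]
By \eqref{e:HL} and \eqref{e:chart}, $\cH=-2\lambda_0^2\,p\cdot Y+\cO(|p|^2)$, and $p\cdot Y=kJ$.

For every $\nu$, the vector field vanishes at the origin and $H$ vanishes there to second order. Their corrections for $\nu\neq0$ are therefore $\cO(|\nu|m)$ and $\cO(|\nu|m^2)$. It remains to find the linear part of $\dot p$, which is that of \eqref{e:y2}. The linearization of $N_4$ at $V_h$ is
\[
\big(W'''(u_h)w_h+(\nu_2-\nu_1)W''(u_h)\big)v+\big(W''(u_h)-W''(u_0)-\nu_1\big)\omega .
\]
By \eqref{e:state} and \eqref{e:alpha}, its product with $\psi_0$ is, at linear order, $4\lambda_0^2\ell(\nu)\Re\zeta+\cO(|\nu||p|+|\nu|^2|\zeta|)$.
\end{Proof}

\paragraph{Weakly stable and unstable manifolds of fixed size.}
Let $B:=|\ell(\nu)|^{1/2}>0$ be small, with $|\nu|\le MB^2$. The hyperbolicity is only of order $B$, while the frequency $k$ varies by an amount independent of $B$. We remove this variation by a change of time on the level set $H=0$.

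\begin{Proposition}\label{p:stable}
There is $a_0>0$, independent of $B$, such that the following holds when $\ell(\nu)<0$. A solution that stays in the chart, with $|\zeta|<a_0$, for $t\ge0$ tends to $0$ as $t\to\infty$ if and only if it lies on a $C^2$ graph $p=p^s(\zeta)$. This graph is defined for $|\zeta|<a_0$, is forward invariant, lies in $\{H=0\}$, and satisfies
\begin{equation}\label{e:ps}
p^s(0)=0,\qquad Dp^s(\zeta)=-B\big(\Id+\cO(|\zeta|+B)\big).
\end{equation}
The flow on it is
\begin{equation}\label{e:flow}
\dot\zeta=\big(\rmi k-B+\cO(B|\zeta|+B^2)\big)\zeta .
\end{equation}
For $t\to-\infty$ the same holds with a graph $p^u$, and with $-B$ replaced by $B$ in \eqref{e:ps} and \eqref{e:flow}.
\end{Proposition}
\begin{Proof}
Put $p=BP$, $\hat J=J/B$ and $\hat H=H/B$. By Lemma \ref{l:nf} and Taylor's formula in $B$,
\[
\dot\zeta=\rmi k\zeta+BG_1,\qquad \dot P=\rmi kP-\hat J\nabla k+BG_2,\qquad \hat H=k\hat J+BG_3 .
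\]
The $G_j$ are $C^3$ functions of $(\zeta,P,B,\nu/B^2)$ that vanish at $\zeta=P=0$. At $B=0$, the linear parts of $G_1$ and $G_2$ in $(\zeta,P)$ are $P$ and $\zeta+\bar\zeta$.

Divide the vector field by $k$ and add $(0,\hat H\nabla k/k^2)$. In a new time $s$ this gives
\begin{equation}\label{e:mod}
\zeta'=\rmi\zeta+BG_1/k,\qquad P'=\rmi P+B\big(G_2/k+G_3\nabla k/k^2\big).
\end{equation}
The two systems have the same orbits in $\{\hat H=0\}$, and $\hat H'=\cO(|\zeta|)\hat H$ along \eqref{e:mod}.

The substitution $\tilde P=P-\frac{\rmi B}2\bar\zeta$ removes the term $B\bar\zeta$. For $z=(z_+,z_-)$ with $z_\pm=\zeta\pm\tilde P$ we get
\[
z_\pm'=(\rmi\pm B)z_\pm+BR_\pm(z),\qquad R_\pm(0)=0,\qquad |DR_\pm(z)|\le C(|z|+B).
\]
The solutions that remain small for $s\ge0$ are those of
\begin{align*}
z_-(s)&=\rme^{(\rmi-B)s}z_-(0)+B\int_0^s\rme^{(\rmi-B)(s-s')}R_-(z(s'))\,\rmd s',\\
z_+(s)&=-B\int_s^\infty\rme^{(\rmi+B)(s-s')}R_+(z(s'))\,\rmd s' .
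\end{align*}
Including the factor $B$, both integral operators have norm at most $2$, for the supremum norm and for the norm $\sup\rme^{Bs/2}|z|$. We thus have a contraction on a ball of radius independent of $B$. Its fixed point satisfies $|z(s)|\le C|z_-(0)|\rme^{-Bs/2}$, and it defines a $C^2$ invariant graph $z_+=h(z_-)$ with $|Dh|\le C(|z_-|+B)$. In the original variables this is \eqref{e:ps}.

On the graph, $\hat H(s)\to0$, while the coefficient in $\hat H'=\cO(|\zeta|)\hat H$ is integrable. Hence $\hat H=0$ there, and the graph is invariant under the original flow. The first line of \eqref{e:nf} gives \eqref{e:flow}, so $|\zeta|$ decreases to zero.

Conversely, a solution that tends to $0$ has $H=0$, so it is an orbit of \eqref{e:mod} and lies on the graph for large $t$. The graph is locally invariant and closed in $\{|\zeta|<a_0\}$, so the solution lies on it for all $t\ge0$. Reversing time gives $p^u$.
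\end{Proof}

\begin{Lemma}\label{l:elliptic}
If $\ell(\nu)>0$, a solution that tends to $0$ and is square integrable on a half-line vanishes identically.
\end{Lemma}
\begin{Proof}
The linear part of $G_2$ is now $-(\zeta+\bar\zeta)$. The substitution $\tilde P=P+\frac{\rmi B}2\bar\zeta$ shows that the eigenvalues at the origin are the four distinct numbers $\pm\rmi(1\pm B)+\cO(B^2)$. The linear flow preserves the non-degenerate Hessian of $H$, so its spectrum is invariant under $\lambda\mapsto-\bar\lambda$. The eigenvalues are therefore purely imaginary.

They are close to $\pm\rmi$, so there are no quadratic resonances, and a change of variables removes the quadratic terms. In a Euclidean norm preserved by the linear flow, the new variable $x$ satisfies $|\frac{\rmd}{\rmd t}|x|^2|\le C_\nu|x|^4$ near $0$. A nonzero solution that tends to $0$ then has $|x|^2\ge c/|t|$ for large $|t|$, and is not square integrable.
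\end{Proof}

The next lemma is needed only for Theorem \ref{t:crit}.

\begin{Lemma}\label{l:shape}
Fix $\gamma,\eta_1,\eta_{2,0}$ with $\alpha_0<0$. On a disc independent of $\veps$, the function $\cE$ is smooth, $\cE=\lambda_0^2\sqrt{-\alpha_0}\,|\zeta|^2+\cO(|\zeta|^4)$, and
\[
p^s=-\frac{\sqrt\veps}{2\lambda_0^2}\nabla\cE+\cO(\veps|\zeta|),\qquad p^u=\frac{\sqrt\veps}{2\lambda_0^2}\nabla\cE+\cO(\veps|\zeta|).
\]
\end{Lemma}
\begin{Proof}
Parametrize either graph by $\zeta=a\rme^{\rmi\theta}$, $a>0$, and put $p_a=p\cdot\rme^{\rmi\theta}$. From Proposition \ref{p:stable} and \eqref{e:nf},
\[
p=\cO(Ba),\qquad J=\cO(B^2a^2),\qquad \dot a=\cO(Ba),\qquad \dot\theta=k+\cO(B).
\]
The remainder in \eqref{e:state} is $\cO(Ba)$, and its $\zeta$-derivative is $\cO(B)$. The invariance relation $Dp[\dot\zeta]=\dot p$ gives $\partial_\theta p=\rmi p+\cO(B^2a)$. So $p_a$ is independent of $\theta$ up to $\cO(B^2a)$. We determine it by averaging \eqref{e:HL}.

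\emph{Step 1: the mean of $Q$.} Let $v^0=U-u_0$. Then $Q=\veps Q_0+\cO(B^3a^2)$, where
\begin{align*}
Q_0=-\int_\R\frac{\eta_1}2\big(\lambda_0U_1^2+(v^0_r)^2\big)&+w_0\big(W'(U)-W'(u_0)-W''(u_0)v^0\big)\\
&+\eta_{2,0}\big(W(U)-W(u_0)-W'(u_0)v^0\big)\,\rmd r .
\end{align*}
By the equation for $U$, the factor multiplying $w_0$ has mean $\cL_0\Av v^0$. By Lemma \ref{l:apriori}, $v^0$ decays exponentially. Moving $\cL_0$ onto $w_0$ and using $W'(u_0)=u_0''$ gives $\Av Q_0=\cP$. Now insert $v^0=a\cos\theta\,\psi_0+\cO(a^2)$ and use $\lambda_0+\|\psi_0'\|^2=-\langle W''(u_0)\psi_0,\psi_0\rangle$. We find that $\cP$ and $I$ are smooth functions of $a^2$, with
\[
\cP=-\alpha_0\lambda_0^2a^2+\cO(a^4),\qquad I=\tfrac12\lambda_0a^2+\cO(a^4).
\]
This proves the statements about $\cE$.

\emph{Step 2: the action of the periodic orbits.} By \eqref{e:dev}, the functional $K:=\int\frac{\lambda_0}2v_t^2-\frac12v_r^2-g(v)\,\rmd r$ satisfies $\dot K=\langle\omega,v_t\rangle$. For $\nu=0$ its value at $\bU(\zeta)$ is thus a function $K_0(a)$. Differentiation gives
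\[
K_0'=k\varpi,\qquad \varpi:=\lambda_0\big(\langle\partial_aU_1,\partial_\theta U\rangle-\langle\partial_aU,\partial_\theta U_1\rangle\big).
\]
So $\varpi$ is independent of $\theta$. Averaging and integrating by parts in $\theta$ gives $\varpi=I'$.

\emph{Step 3: the form of $\omega$.} Along the periodic solution through $\zeta$, the equation $(\Delta-W''(U))\phi=0$ has the solutions
\begin{equation}\label{e:Jacobi}
\phi_z(t):=D_\zeta\big[U(\zeta\rme^{\rmi k(\zeta)t})\big]z,\qquad z\in\C .
\end{equation}
They grow at most linearly and have initial data $(DUz,DU_1z)$. They are the only solutions with $(\phi,\phi_t,0,0)\in BC^{c_1}$. Indeed, after subtracting some $\phi_z$ we may assume $\Pi\phi(0)=\Pi\phi_t(0)=0$. Then (H), together with variation of constants on the range of $\Pi$, bounds the norm of the solution by $Ca$ times itself.

For $\nu=0$, differentiate the solutions on the center manifold with respect to $p(0)$ at $p(0)=0$. By Lemma \ref{l:cm}, the $\omega$-component of this derivative is such a solution $\phi$. Hence on our graph
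\[
(\omega,\omega_t)=(c\,\partial_\theta+\tilde c\,\partial_a)(U,U_1)+\cO(B^2a)
\]
for some real $c,\tilde c$. Inserting this in \eqref{e:chart}, with $z=\rmi\zeta$ and $z=\rme^{\rmi\theta}$, gives
\begin{equation}\label{e:c}
\tilde cI'=-2\lambda_0^2J+\cO(B^2a^2),\qquad cI'=2\lambda_0^2p_a+\cO(B^2a).
\end{equation}
Therefore $\omega=c\,\partial_\theta U+\cO(B^2a)$, and we may take $c$ independent of $\theta$. By \eqref{e:ps}, $|c|\sim B$, with $c<0$ on the stable graph and $c>0$ on the unstable one.

\emph{Step 4: the mean of $\dot a$.} On the graph $K=K_0(a)+K_1(\zeta)$ with $\nabla K_1=\cO(Ba)$. So $\dot K=\langle\omega,v_t\rangle$ reads
\[
kI'\dot a+k\,\partial_\theta K_1=ck\|\partial_\theta U\|^2+\cO(B^2a^2).
\]
Averaging gives $I'\Av\dot a=cI/(\lambda_0k)+\cO(B^2a^2)$.

\emph{Step 5: the energy balance.} Tangent vectors to the graph decay under the linearized flow in one time direction, and $\rmd\Theta$ is conserved. Hence $\rmd\Theta=0$ on the graph. Writing $\Theta=\Theta_a\rmd a+\Theta_\theta\rmd\theta$ there, we get $\Av\Theta_\theta=0$ from Stokes' theorem. By \eqref{e:chart} and \eqref{e:c}, $\Theta_a=-cI'+\cO(B^2a)$ and $\Theta_\theta=\cO(B^2a^2)$. Thus
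\[
\Av\Theta(\dot V)=-\frac{c^2I}{\lambda_0k}+\cO(B^3a^2),\qquad \Av\|\omega\|^2=\frac{c^2I}{\lambda_0k}+\cO(B^3a^2).
\]
Since $\cH=0$, the mean of \eqref{e:HL} gives $c^2=2\lambda_0k\,\veps\cP/I+\cO(B^3)$. Hence $|c|I'=\sqrt\veps\,\partial_a\cE+\cO(B^2a)$. The lemma follows from \eqref{e:c} and $p=(p_a+\rmi J/a)\rme^{\rmi\theta}$.
\end{Proof}

\section{Existence and non-existence of undulated bilayer interfaces}

We now restore the defect. Its effect is a near-identity map between the two homogeneous systems at $t=\pm\infty$. Let $\Phi_t^\pm$ be the flow of $F^0(\cdot,\nu^\pm)$.

\begin{Lemma}\label{l:wave}
For each solution $y(t)$ of \eqref{e:red} with $y(0)=y_0$, the limits $\Omega_\pm(y_0):=\lim_{t\to\pm\infty}\Phi^\pm_{-t}(y(t))$ exist. They are $C^2$ in $(y_0,\nu,\sigma)$ and equal $y_0$ when $\sigma=0$. Put $V(t)=\Psi(y(t),\tanh c_0t,\nu,\sigma)$ and $V^\pm(t)=\Psi^0(\Phi_t^\pm\Omega_\pm(y_0),\nu^\pm)$. Then
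\begin{equation}\label{e:shadow}
\|V(t)-V^\pm(t)\|_X\le C|\sigma|\rme^{-c_0|t|}\qquad\text{for }\pm t\ge0 .
\end{equation}
\end{Lemma}
\begin{Proof}
By Lemma \ref{l:cm}, the difference $E_\pm(y,t):=F(y,\tanh c_0t,\nu,\sigma)-F(y,\pm1,\nu,\sigma)$ vanishes for $\sigma=0$. For $\pm t\ge0$ it is $\cO(\rme^{-2c_0|t|})$ in $C^2$ with respect to $(y,\nu,\sigma)$. The same is true of the corresponding difference for $\Psi$. Now
\[
\frac{\rmd}{\rmd t}\Phi^\pm_{-t}(y(t))=D\Phi^\pm_{-t}(y(t))\,E_\pm(y(t),t).
\]
By statement 4 of Lemma \ref{l:cm}, the right side is $\cO(\rme^{-3c_0|t|/2})$ in $C^2$ with respect to $(y_0,\nu,\sigma)$. Its value is therefore $\cO(|\sigma|\rme^{-3c_0|t|/2})$. Integration gives the limits and their regularity. Applying $\Phi_t^\pm$, whose Lipschitz constant is $\cO(\rme^{c_0|t|/10})$, gives \eqref{e:shadow}.
\end{Proof}

For small $y_0$, let $(\zeta_\pm,p_\pm)$ be the coordinates \eqref{e:chart} of $V^\pm(0)$, taken with the parameters $\nu^\pm$. Near the origin the maps $\Omega_\pm$ are diffeomorphisms. The resulting $C^2$ map $(\zeta_-,p_-)\mapsto(\zeta_+,p_+)$ is the identity for $\sigma=0$. Hence, on a fixed neighborhood of the origin,
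\begin{equation}\label{e:S}
(\zeta_+,p_+)=(\zeta_-,p_-)+\sigma\,\Sigma(\zeta_-,p_-,\nu,\sigma),\qquad \Sigma=(\Sigma_1,\Sigma_2)\in C^1 .
\end{equation}

\begin{Lemma}\label{l:kick}
We have $\Sigma_2(0,0,0,0)=-\beta_0\hat\xi/(2\lambda_0^2)$. If $\xi$ has compact support, then $\Sigma_2(\zeta,0,0,0)=-\nabla\cV(\zeta)/(2\lambda_0^2)$.
\end{Lemma}
\begin{Proof}
Take $\nu=0$ and $(\zeta_-,p_-)=(\zeta,0)$. A superscript $1$ denotes the derivative in $\sigma$ at $\sigma=0$. Dividing \eqref{e:shadow} by $\sigma$ shows that $V^1-V^{\pm,1}=\cO(\rme^{-c_0|t|})$ for $\pm t\ge0$.

Let $\zeta=0$. By \eqref{e:y2}, $\dot y_2^1=\rmi y_2^1-\beta_0\xi/(2\lambda_0^2)$. Therefore
\[
\frac{\rmd}{\rmd t}\Big[\rme^{-\rmi t}\Big(y_2^1-\frac{\beta_0\xi}{2\rmi\lambda_0^2}\Big)\Big]=-\frac{\beta_0}{2\rmi\lambda_0^2}\,\xi'\rme^{-\rmi t}.
\]
For large $|t|$, the subtracted term is the first-order displacement of the equilibrium. So the bracket tends to $p_-^1=0$ at $-\infty$ and to $p_+^1=\Sigma_2$ at $+\infty$. Integration gives the first claim.

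Now let $\xi$ have compact support. Then $(\Delta-W''(U))w^1=\xi W'(U)$, with $U=U(\zeta\rme^{\rmi kt})$. For $\phi_z$ as in \eqref{e:Jacobi},
\[
\lambda_0\frac{\rmd}{\rmd t}\big(\langle w^1_t,\phi_z\rangle-\langle w^1,\partial_t\phi_z\rangle\big)=\xi\,\langle W'(U),\phi_z\rangle .
\]
This Wronskian tends to $0$ at $-\infty$. At $+\infty$ it tends to the constant Wronskian of $w^{+,1}$ and $\phi_z$, which is $-2\lambda_0\Sigma_2\cdot z$ by \eqref{e:chart}. The right side has integral $\nabla\cV\cdot z$.
\end{Proof}

Suppose that $u$ is an undulated bilayer for which $m=d(u)+|\nu|+|\sigma|$ is small. By Lemmas \ref{l:apriori} and \ref{l:cm}, it comes from a solution of \eqref{e:red} of size $\cO(m)$. Its derivatives are bounded, so its translates in $t$ converge to $u_h^\pm$ locally with all derivatives. By dominated convergence, $y(t)$ tends to the corresponding equilibria. With \eqref{e:shadow} we conclude that
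\begin{equation}\label{e:nec}
\sup_{\pm t\ge0}\|V^\pm(t)\|_X\le Cm,\qquad V^\pm(t)\to V_h^\pm\quad\text{as }t\to\pm\infty .
\end{equation}

\begin{Proof}[Proof of Theorem \ref{t:main}]
Let $p^s$ be the stable graph for $\nu^+$ and $p^u$ the unstable graph for $\nu^-$. We seek $\zeta=\zeta_-$ such that $p_-=p^u(\zeta_-)$ and $p_+=p^s(\zeta_+)$. By \eqref{e:S} this means
\begin{equation}\label{e:match}
p^s(\zeta+\sigma\Sigma_1)-p^u(\zeta)=\sigma\Sigma_2,
\end{equation}
where $\Sigma$ is evaluated at $(\zeta,p^u(\zeta),\nu,\sigma)$. Equivalently, $\zeta$ is a fixed point of
\[
T(\zeta):=\zeta+b^{-1}\big(p^s(\zeta+\sigma\Sigma_1)-p^u(\zeta)\big)-\kappa\Sigma_2 .
\]
Recall that $b=B_++B_-$ and $\sigma=b\kappa$. Proposition \ref{p:stable} and Lemma \ref{l:kick} give
\[
|DT(\zeta)|\le C(|\zeta|+b+|\kappa|),\qquad T(0)=\zeta_*+\cO(b|\kappa|).
\]
For small $b_0$ and $\kappa_0$, the map $T$ is thus a contraction of a fixed disc $|\zeta|\le a_1$. Its fixed point is $\cO(|\kappa|)$, and hence equals $\zeta_*+\cO(\kappa^2+b|\kappa|)$.

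Let $\zeta_\pm(t)$ be the $\zeta$-coordinates of the resulting orbits $V^\pm(t)$. Since $\zeta_+-\zeta_-=\cO(|\sigma|)$, we have \eqref{e:amp}. By \eqref{e:flow}, $|\zeta_\pm(t)|\le C|\kappa|\rme^{-3B_\pm|t|/4}$, and integrating \eqref{e:flow} with this bound gives \eqref{e:tail}. Estimates \eqref{e:state} and \eqref{e:shadow} give \eqref{e:V}. In particular $V$ is uniformly $\cO(|\kappa|+b^2)$, so it solves \eqref{e:sd}. By elliptic regularity $u$ is an undulated bilayer with $d(u)\le C(|\kappa|+b^2)$. Formula \eqref{e:linear} follows from Lemma \ref{l:Dancer}, the bound $|\int_0^t(k-1)\,\rmd s|\le C\kappa^2/B_\pm$, and the inequality $|\kappa|\le B_\pm+\kappa^2/B_\pm$.

For uniqueness, choose $\rho$ small compared with $a_1$. Then decrease $b_0$ and $\kappa_0$ so that $|\nu|+|\sigma|\le\rho$ and the constructed solution has $d(u)\le\rho$. Any undulated bilayer with $d(u)\le\rho$ satisfies \eqref{e:nec}. By Proposition \ref{p:stable}, its $\zeta_-$ solves \eqref{e:match} and has $|\zeta_-|\le C\rho\le a_1$. It is therefore the fixed point of $T$, which determines $y(0)$ and hence $u$.
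\end{Proof}

\begin{Proof}[Proof of Theorem \ref{t:opt}]
We first show that $\sigma$ is small. Write $\veps\eta_2=\veps\eta_2^++\sigma(\xi-\xi(+\infty))$, multiply the second equation of \eqref{e:FCH} by $\xi''(t)\psi_0(r)$, and integrate by parts. Since $|w|\le Cd(u)$, this gives
\[
\sigma\Big(\beta_0\int_\R(\xi')^2\,\rmd t+\cO(d(u))\Big)=\cO\big(d(u)+b^2\big).
\]
By Lemma \ref{l:beta}, for small $\rho$ we get $|\sigma|+|\nu|\le C(d(u)+b^2)$. So \eqref{e:nec} applies, and $|\zeta_\pm|+|p_\pm|\le C(d(u)+b^2)$. As $\beta_0\hat\xi\ne0$, \eqref{e:S} and Lemma \ref{l:kick} give $|p_+-p_-|\ge c|\sigma|$ for small $\rho$ and $b_0$.

On a side where $\alpha_0^\pm<0$, Proposition \ref{p:stable} gives $|p_\pm|\le Cb|\zeta_\pm|$. On a side where $\alpha_0^\pm>0$, the hypothesis of statement 2, \eqref{e:shadow} and Lemma \ref{l:elliptic} give $\zeta_\pm=p_\pm=0$. In both statements, therefore,
\[
|\sigma|\le Cb\big(|\zeta_+|+|\zeta_-|\big).
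\]
Dividing by $b$ proves statement 1. In statement 2, one of $\zeta_\pm$ vanishes, and the other is $\cO(|\sigma|)$ by \eqref{e:S}. Thus $|\sigma|\le Cb|\sigma|$, which forces $\sigma=0$ for small $b_0$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{t:crit}]
By Lemma \ref{l:shape}, for small $a_*$ and then small $\mu_0$, the function $2\cE-\mu\cV$ is uniformly convex on $\{|\zeta|\le a_*\}$ and has an interior minimizer $\zeta^\mu$. Here $\sigma=\mu\sqrt\veps$, and the solution of \eqref{e:match} is $\zeta=\cO(|\mu|)$. Inserting Lemmas \ref{l:shape} and \ref{l:kick} into \eqref{e:match} and dividing by $\sqrt\veps$ gives
\[
2\nabla\cE(\zeta)-\mu\nabla\cV(\zeta)=\cO(|\mu|\sqrt\veps).
\]
Uniform convexity yields $\zeta_-=\zeta^\mu+\cO(|\mu|\sqrt\veps)$. The same holds for $\zeta_+=\zeta_-+\cO(|\sigma|)$.
\end{Proof}

\end{document}
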